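\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\tpw}{\mathbf{tpw}}
\DeclareMathOperator{\tw}{\mathbf{tw}}

\title{Computing tree-partitions of near-quadratic width\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well tree-partition-width can be approximated in polynomial time. We give a deterministic polynomial-time algorithm that, for an $n$-vertex graph $G$ and an integer $k\ge2$, either finds a tree-partition of width $O(k^2\log^4k)$ or correctly concludes that none of width at most $k$ exists. For each fixed $\varepsilon\in(0,1]$, width $O(k^{2+\varepsilon})$ can be reached in time $k^{O(1/\varepsilon)}n^2$.

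The previous guarantees, due to Bodlaender, Groenland and Jacob, were $O(k^5\log k)$ in polynomial time and $O(k^7)$ in time $k^{O(1)}n^2$. Our bounds also hold for weighted tree-partition-width, where the guarantee in time $k^{O(1)}n^2$ was $O(k^{15})$.
\end{abstract}

\section{Introduction}

An algorithm that works along a decomposition of its input graph needs the decomposition first. Its running time is typically at least exponential in the width, so it matters how close to the optimal width one can get efficiently.

This paper concerns tree-partitions, introduced by Seese~\cite{Seese} and Halin~\cite{Halin}. The associated parameter, the tree-partition-width $\tpw$, is related to the treewidth $\tw$ and the maximum degree $\Delta$ by $\tw\le2\tpw-1$ and $\tpw=O(\Delta\tw)$; see \cite{Seese,DO95,Wood}, and \cite{DKKW} for a recent improvement of the constant. Classes of bounded tree-partition-width have been characterized by excluded topological minors~\cite{DO96} and by disjointed coverings~\cite{Campbell}. Several flow problems that are hard for treewidth become fixed-parameter tractable when a weighted tree-partition of small breadth is given~\cite{BCW}.

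Bodlaender, Groenland and Jacob~\cite{BGJ} proved that computing $\tpw$ exactly is XALP-complete. Their main algorithmic result finds, for an $n$-vertex graph with $\tpw\le k$, a tree-partition of width $O(k^7)$ in time $k^{O(1)}n^2$. They also obtained width $O(k^5\log k)$ in polynomial time and width $O(k^5)$ in time $2^{O(k\log k)}n$, and they asked whether better ratios are possible in comparable time. We know of no later improvement of their polynomial-time guarantees. We lower the exponent to two.

\begin{theorem}\label{thm:main}
There are deterministic algorithms that take an $n$-vertex graph $G$ and an integer $k\ge2$, and either correctly report $\tpw(G)>k$ or return a tree-partition of $G$ with the following guarantees:
\begin{enumerate}
\item[(i)] width $O(k^2\log^4k)$, in polynomial time;
\item[(ii)] width $O(k^{2+\varepsilon})$, in time $k^{O(1/\varepsilon)}n^2$, for any fixed $\varepsilon\in(0,1]$.
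\end{enumerate}
\end{theorem}

Width $O(k)$ cannot be reached in polynomial time unless $\mathrm P=\mathrm{NP}$. Indeed, $\tpw=\Theta(\tw)$ on cubic graphs, and Bonnet~\cite{Bonnet} recently showed that approximating their treewidth within any constant factor is NP-hard. We do not determine whether width $k\log^{O(1)}k$ is attainable.

\smallskip

The algorithm of \cite{BGJ} identifies highly connected vertices, bounds the degrees in the blocks of the resulting graph, and applies $\tpw=O(\Delta\tw)$. We use no degree bound, but we keep the top-down scheme behind that inequality~\cite{DO95,Wood}. In this scheme the neighbors of a bag are forced into its child bags, and separators are added to the bag to keep the children small. The difficulty is that a separator has neighbors too, and so do they. We therefore measure a separator by a discounted count of all the vertices that it forces in later steps.

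Two ideas make this measure useful. First, if a bag of an optimal tree-partition is deleted, then all but $k$ of the components are subtrees of a depth-first search tree fixed in advance. This property of depth-first search was used by Kosinas~\cite{Kosinas} for connectivity oracles. We count nothing inside the subtrees that are cut off. The count then grows by a factor of roughly $k$ per step, however large the degrees are. Second, we bound the measure by a cut in an auxiliary directed network, so that cheap balanced separators can be found by flow computations. Each bag of our output pays for roughly $k$ separators of cost roughly $k$.

\smallskip

A short reduction transfers Theorem~\ref{thm:main} to weighted tree-partition-width (Corollary~\ref{cor:weighted}). In time $k^{O(1)}n^2$, this improves the breadth from $O(k^{15})$ in \cite{BGJ} to $O(k^{2+\varepsilon})$.

\paragraph*{Paper overview}
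Section~\ref{sec:prelim} fixes notation and states the standard tools that we use. Section~\ref{sec:approx} proves Theorem~\ref{thm:main}, and Section~\ref{sec:weighted} treats weights. Section~\ref{sec:conclusion} discusses the remaining gap.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$ unless indicated otherwise, $\mathbb N$ contains $0$, and $[p]=\{1,\dots,p\}$. We identify a component of a graph with its vertex set. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Let $\partial X$ be the set of vertices in $X$ with a neighbor outside $X$.

A \emph{tree-partition} of $G$ consists of a tree $T$ and disjoint \emph{bags} $B_t$, $t\in V(T)$, with union $V(G)$, such that the ends of each edge lie in one bag or in the bags of two adjacent nodes. Its \emph{width} is $\max_t|B_t|$, and $\tpw(G)$ is the least possible width. If $\tpw(G)\le k$, then $G$ has at most $2kn$ edges: after rooting $T$, each vertex has at most $2k$ neighbors in its own bag and the parent bag.

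Suppose that the vertices have positive integer weights and the edges have non-negative integer weights. A tree-partition has \emph{breadth} at most $k$ if each bag has weight at most $k$ and the edges between any two bags have total weight at most $k$. The least possible breadth is the \emph{weighted tree-partition-width}~\cite{BCW,BGJ}.

A \emph{network} is a directed graph with arc capacities, possibly infinite. The \emph{capacity} of a set of nodes is the total capacity of the arcs leaving it. We work on the word RAM and use two standard results.
\begin{itemize}
\item In a network with $m$ arcs, a source, a sink and integer capacities, one can find, for a given integer $\varphi\ge1$, either an integral flow of value $\varphi$ or a minimum cut, of capacity less than $\varphi$. This takes time $O(\varphi m)$~\cite{FF}, and it can also be done in polynomial time~\cite{EK}. The same bounds hold for decomposing the flow into paths.
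\item Given a system of rational linear inequalities, one can in polynomial time find its solution of least Euclidean norm or decide that it has no solution~\cite{KTK}.
\end{itemize}

\section{Approximation algorithm for tree-partition-width}\label{sec:approx}

The algorithm has a parameter $q$ that trades width against time. We present it for general $q$, verify it, and choose $q$ at the end.

\subsection{Description of the algorithm}

Write $V=V(G)$. To \emph{reject} means to report $\tpw(G)>k$. We may assume that $G$ is connected, that $2\le k\le n$, and that $G$ has at most $2kn$ edges. Put
\[
s=\lfloor\log k\rfloor+1,\qquad M=2(s+1).
\]
Thus $6\le M\le3k$. Fix an integer $q$ with $M\le q\le3k$, and put
\[
L=\lceil\log_q(30k)\rceil,\qquad \lambda=qM^2k.
\]
Here $L$ is the number of steps that we look ahead, and $1/\lambda$ is the discount per step. Let $p$ be the least power of two with $p\ge128\lambda\cdot88k(1+\log p)$, and put
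\[
\phi=88k(1+\log p),\qquad K=128\lambda\phi+15k^2.
\]
Then $p\ge128\lambda\phi$, $p=k^{O(1)}$, $\phi=O(k\log k)$ and $K=O(qk^2\log^3k)$. The output will have width at most $2K$.

\subparagraph*{Step 1} \emph{Compute a depth-first search tree and its pockets.}\\
Let $F$ be a rooted depth-first search tree of $G$. Let $D_x$ be the set consisting of $x$ and its descendants. Every edge of $G$ joins a vertex to one of its ancestors, so $N(D_x)$ consists of proper ancestors of $x$. Let $A_h$ be the set of vertices that have a neighbor in $G$ of depth at most $h$.

Let $x$ be a vertex with parent $y$. We call $D_x$ \emph{narrow} if $|\partial D_x|\le k$ and $|N(D_x)|\le k$. We call $D_x$ a \emph{pocket} if it is narrow and
\begin{equation}\label{eq:light}
|A_h\cap D_x|\le\tfrac12|A_h\cap D_y|\qquad\text{for all }0\le h<\operatorname{depth}(x).
\end{equation}
Condition~\eqref{eq:light} is a variant of the light-child rule of Sleator and Tarjan~\cite{ST}. Any two pockets are nested or disjoint.

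A function $f:V\to\mathbb N\cup\{\infty\}$ is \emph{valid at} $u$ if every neighbor $w$ of $u$ satisfies at least one of the following:
\begin{itemize}
\item $f(w)\le f(u)+1$;
\item some pocket $D$ contains $w$ but not $u$, and $f(z)\le f(u)$ for all $z\in N(D)$.
\end{itemize}
A \emph{schedule} is a function that is valid at every vertex. Think of $f(v)$ as the number of steps within which $v$ must be put in a bag. The second alternative says that $w$ needs no deadline yet, because it lies in a pocket that will be cut off in time. With $\lambda^{-\infty}=0$, we write
\[
Z(f)=f^{-1}(0),\qquad c_f(X)=\sum_{v\in X}\lambda^{-f(v)},
\]
and call $c_f(V)$ the \emph{cost} of $f$.

\subparagraph*{Step 2} \emph{For each vertex $v$, compute a schedule $f_{[v]}$ of cost at most $15k$ that is zero at $v$, or reject.}\\
We obtain schedules from labelings, which we now define. A \emph{family} is a set $\mathcal L$ consisting of $V$ and some pockets. The \emph{children} of $P\in\mathcal L$ are the maximal members strictly contained in $P$. The \emph{region} $R_P$ consists of the vertices of $P$ that lie in no child. The regions partition $V$. Let $U_P$ be the set of vertices of $P$ that lie in at most $s$ members strictly contained in $P$. It is a union of regions and contains $R_P$.

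We define \emph{frames} recursively. The root frame $o$ has level $0$ and \emph{domain} $U_o=V$. Let $\sigma$ be a frame of level $i<L$. For each $P\in\mathcal L$ with $R_P\subseteq U_\sigma$ and each sign $\eta\in\{-1,1\}$, there is a frame $\tau=(\sigma,P,\eta)$ of level $i+1$ with domain $U_\tau=U_P$.

An \emph{$\mathcal L$-labeling} $\ell$ consists of maps $\ell_\sigma:U_\sigma\to\{-1,0,1\}$, one for each frame. We require (R0) below, and we require (R1) and (R2) for every frame $\tau=(\sigma,P,\eta)$.
\begin{enumerate}
\item[(R0)] No edge $uw$ has $\ell_o(u)=1$ and $\ell_o(w)=-1$.
\item[(R1)] If $uw$ is an edge with $u\in R_P$, $w\in P$ and $\ell_\sigma(u)\ne\eta$, then $\ell_\tau(w)\ne\eta$.
\item[(R2)] If $w\in R_P$ and $\ell_\sigma(w)=\eta$, then $\ell_\tau(w)\ne-\eta$.
\end{enumerate}
A \emph{zero} of a frame is a vertex labeled $0$ in it. A \emph{conflict} of $\tau=(\sigma,P,\eta)$ is a child $D$ of $P$ such that $\ell_\sigma(z)=\eta$ for some $z\in N(D)\cap U_\sigma$ and $\ell_\tau(w)=-\eta$ for some $w\in\partial D$. Claim~\ref{cl:domains} shows that all these labels are defined. The \emph{price} of $\ell$ is the sum, over all frames, of
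\begin{itemize}
\item $\lambda^{-i}$ for each zero of a frame of level $i<L$;
\item $15k\lambda^{-L}$ for each zero of a frame of level $L$;
\item $15k\lambda^{-i}$ for each conflict of a frame of level $i$.
\end{itemize}
Informally, a zero at level $i$ gets deadline $i$. The test whether all of $N(D)$ is zero is split into the tests ``no label $1$'' and ``no label $-1$'', made in separate frames. This allows the price to be minimized by a minimum cut (Claim~\ref{cl:network}).

A labeling prescribes some deadlines itself and delegates others. The root frame is \emph{live}, and $(\sigma,P,\eta)$ is live if $\sigma$ is live and has a zero in $R_P$. The \emph{entries} of $\ell$ are the pairs $(v,i)$ such that $v$ is a zero of a live frame of level $i<L$. Its \emph{requests} are the pairs
\begin{itemize}
\item $(v,L)$, where $v$ is a zero of a live frame of level $L$;
\item $(D,i)$, where $D$ is a conflict of a live frame of level $i$;
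\item $(P,i)$, where $P\ne V$ and some frame $(\sigma,P,\eta)$ of level $i$ is live.
\end{itemize}
Put $S(v)=\{v\}$ for a vertex and $S(D)=N(D)\cup\partial D$ for a pocket. A request $(I,i)$ asks that $S(I)$ get deadline $i$.

The computation starts with the family $\mathcal L_0$ that contains all pockets. For $r=0,\dots,M-1$ and each pocket $D\in\mathcal L_r$, look for an $\mathcal L_r$-labeling of price at most $5k$ with $\ell_o=0$ on $S(D)$. Let $\mathcal L_{r+1}$ consist of $V$ and the pockets for which one exists. Finally, for each vertex $v$, look for an $\mathcal L_M$-labeling of price at most $5k$ with $\ell_o(v)=0$. Reject if some vertex has none.

We combine the labelings in a directed graph $H$ with arc lengths. It has a node $[D,r]$ for each $0\le r\le M$ and each pocket $D\in\mathcal L_r$, and two nodes $[v]$ and $v^*$ for each vertex $v$. The node $[D,0]$ has an arc of length $0$ to $[v]$ for each $v\in S(D)$. The node $[D,r+1]$ carries the $\mathcal L_r$-labeling found for $D$, and $[v]$ carries the $\mathcal L_M$-labeling found for $v$. A node that carries an $\mathcal L_r$-labeling has an arc of length $i$
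\begin{itemize}
\item to $u^*$ for each entry $(u,i)$;
\item to $[u]$ for each request $(u,i)$ with $u$ a vertex;
\item to $[D',r]$ for each request $(D',i)$ with $D'$ a pocket.
\end{itemize}
For a node $J$ of the form $[D,r]$ or $[v]$, let $f_J(u)$ be the distance from $J$ to $u^*$. Any further $\mathcal L_M$-labeling $\ell$ defines a function $f_\ell$ in the same way, by temporarily adding a node that carries $\ell$.

\subparagraph*{Step 3} \emph{Set up a subroutine for cheap balanced separators.}\\
The subroutine receives non-negative vertex weights $\mu$ with $\mu(V)>0$. It either rejects or returns a schedule $g$ of cost at most $2\phi$ such that every component of $G-Z(g)$ has weight at most $\frac{31}{32}\mu(V)$. It is given in the proof of Claim~\ref{cl:separator}.

\subparagraph*{Step 4} \emph{Build the tree-partition from the root down.}\\
A recursive call receives a connected set $C\subseteq V$ and a schedule $f$ with
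\begin{equation}\label{eq:invariant}
\partial C\subseteq Z(f),\qquad C\cap Z(f)\ne\emptyset,\qquad c_f(C)\le K.
\end{equation}
The first call has $C=V$ and $f=\min(f_{[v]},\lceil\log_\lambda n\rceil)$, for an arbitrary vertex $v$.

While some component $C'$ of $G[C]-Z(f)$ has $c_f(C')>128\phi$, run the subroutine with $\mu=\lambda^{-f}$ on $C'$ and $\mu=0$ elsewhere, and replace $f$ by $\min(f,g)$. When the loop ends, make $C\cap Z(f)$ a bag. For each component $C'$ of $G[C]-Z(f)$, create a child of this bag by a call on $(C',f')$. Here $f'$ is the pointwise minimum of $\max(f-1,0)$ and all $f_{[w]}$ with $w\in\partial C'$ and $f(w)\ge2$.

\subsection{Correctness}

We begin with the two consequences of \eqref{eq:light}.

\begin{claim}\label{cl:pockets}
\begin{enumerate}
\item[(a)] Each vertex has at most $s$ children $x$ in $F$ for which $D_x$ is narrow but not a pocket.
\item[(b)] For each edge $uw$, at most $s$ pockets contain $w$ but not $u$.
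\end{enumerate}
\end{claim}

\begin{proof}
If $D_x$ is narrow and $h<\operatorname{depth}(x)$, then $A_h\cap D_x\subseteq\partial D_x$, so this set has size at most $k$.

(a) Let $x_1,\dots,x_m$ be such children of $y$, violating \eqref{eq:light} at $h_1\le\dots\le h_m$. Put $a_j=|A_{h_j}\cap D_{x_j}|$. The sets $A_h$ increase with $h$, so $2a_j>|A_{h_j}\cap D_y|\ge a_1+\dots+a_j$. By induction $a_j\ge2^{j-1}$. Hence $2^{m-1}\le k$ and $m\le s$.

(b) Let $D_1\subsetneq\dots\subsetneq D_m$ be these pockets, and put $h=\operatorname{depth}(u)$. The vertex $u$ is a proper ancestor of all their roots, and $w\in A_h\cap D_1$. The set $D_{j+1}$ contains the whole subtree at the parent of the root of $D_j$. So \eqref{eq:light} gives $|A_h\cap D_{j+1}|\ge2|A_h\cap D_j|$, and again $2^{m-1}\le k$.
\end{proof}

When $\tpw(G)\le k$, we fix a tree-partition $(T,(B_t))$ of width at most $k$ for the analysis. As $G$ is connected, we may assume that no bag is empty. A \emph{core} is the union of the bags of a non-empty connected subtree of $T$. A set $C$ is \emph{aligned} if $N(C)\subseteq B_t$ and $\partial C\subseteq B_{t'}$ for some edge $tt'$ of $T$.

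If $W$ is a core, then every component $C$ of $G-W$ is aligned. Indeed, $C$ lies in the bags of a single branch of $T$ outside the subtree, and we take for $tt'$ the edge that attaches this branch. Note that $W\cup B_{t'}$ is again a core.

\begin{claim}\label{cl:core}
If $W$ is a core, then all but at most $(s+1)|W|$ components of $G-W$ are pockets.
\end{claim}

\begin{proof}
Let $C$ be a component, and let $x$ be a vertex of least depth in $C$. Then $C$ avoids $N(D_x)$, so $C\subseteq D_x$. If $C\ne D_x$, then some vertex of $C$ has a child in $F$ outside $C$, and this child is in $W$. Each vertex of $W$ has at most one parent, so there are at most $|W|$ such components. If $C=D_x$, then the parent of $x$ is in $W$, and $C$ is narrow because it is aligned. By Claim~\ref{cl:pockets}(a), at most $s|W|$ of these components are not pockets.
\end{proof}

\begin{claim}\label{cl:schedules}
Constant functions are schedules. If $f$ and $g$ are schedules, then so are $\min(f,g)$ and $\max(f-1,0)$. If $f$ is a schedule and $C$ is a component of $G-Z(f)$, then at most $k$ vertices $w\in\partial C$ have $f(w)\ge2$.
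\end{claim}

\begin{proof}
The first statement is clear. Validity at $u$ survives lowering the values at other vertices, so $\min(f,g)$ inherits it from a function that attains the minimum at $u$. Both inequalities in the definition of validity are preserved by $t\mapsto\max(t-1,0)$.

Let $w\in\partial C$ have $f(w)\ge2$. It has a neighbor $u\in Z(f)$, so some pocket $D(w)$ contains $w$, misses $u$, and has $N(D(w))\subseteq Z(f)$. Then $C\subseteq D(w)$. The pockets $D(w)$ therefore form a chain; let $D$ be the smallest. Each $w$ under consideration lies in $D$ and has a neighbor outside $D(w)\supseteq D$. So all of them lie in $\partial D$, which has size at most $k$.
\end{proof}

The next four claims concern an arbitrary family $\mathcal L$.

\begin{claim}\label{cl:domains}
Let $P\in\mathcal L$.
\begin{enumerate}
\item[(a)] Every vertex of $P$ with a neighbor in $R_P$ lies in $U_P$. If $D$ is a child of $P$, then $\partial D\subseteq U_P$ and $D\cap U_P$ is connected.
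\item[(b)] If $D$ is a child of $P$, and $P'\in\mathcal L$ satisfies $R_P\subseteq U_{P'}$, then $N(D)\subseteq U_{P'}\cup N(P')$.
\item[(c)] Each vertex lies in the domains of at most $M^i$ frames of level $i$.
\end{enumerate}
\end{claim}

\begin{proof}
A member that contains an ancestor of $v$ also contains $v$. Hence $U_P$ is closed under taking ancestors within $P$.

(a) Let $w\in P$ have a neighbor $u\in R_P$, or let $w\in D$ have a neighbor $u\notin D$. In both cases, every member that contains $w$ and is strictly inside $P$ misses $u$. By Claim~\ref{cl:pockets}(b), $w\in U_P$. Closure under ancestors shows that $D\cap U_P$ is connected in $F$.

(b) The root of $P$ lies in $R_P\subseteq P'$, so $D\subseteq P\subseteq P'$. The parent $y$ of the root of $D$ lies in $R_P$, and hence in $U_{P'}$. Each $z\in N(D)$ is $y$ or an ancestor of $y$. Thus $z\in U_{P'}$ if $z\in P'$, and $z\in N(P')$ otherwise.

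(c) A vertex lies in at most $s+1$ sets $U_P$. By induction, each non-empty set $R_P$ is contained in the domains of at most $M^{i-1}$ frames of level $i-1$. There are two signs, and $2(s+1)=M$.
\end{proof}

The next claim shows that optimal bags have cheap labelings.

\begin{claim}\label{cl:complete}
Suppose that $\tpw(G)\le k$ and that $\mathcal L$ contains every aligned pocket. Let $W_0$ be a core of size at most $2k$. Let $\chi:V\to\{-1,0,1\}$ be zero exactly on $W_0$ and constant on each component of $G-W_0$. Then some $\mathcal L$-labeling with $\ell_o=\chi$ has price at most $5k$.
\end{claim}

\begin{proof}
Obtain the core $W_{i+1}$ from $W_i$ by adding, for each component $C\notin\mathcal L$ of $G-W_i$, the bag that contains $\partial C$. By Claim~\ref{cl:core}, $|W_{i+1}|\le(1+(s+1)k)|W_i|\le Mk|W_i|$.

For each frame $\sigma$ of level $i$, we define a map $\chi_\sigma$ on all of $V$ that is zero exactly on $W_i$ and constant on each component of $G-W_i$. Start with $\chi_o=\chi$. For $\tau=(\sigma,P,\eta)$, let $\chi_\tau$ be zero on $W_{i+1}$. If $v\notin W_{i+1}$ lies in the component $C$ of $G-W_i$, put
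\[
\chi_\tau(v)=
\begin{cases}
-\eta&\text{if $C\in\mathcal L$ and $C\subsetneq P$},\\
\chi_\sigma(v)&\text{otherwise.}
\end{cases}
\]
Let $\ell_\sigma$ be the restriction of $\chi_\sigma$ to $U_\sigma$.

Rule (R0) is clear. A vertex $w\in R_P$ lies in no member strictly inside $P$, so $\chi_\tau(w)\in\{0,\chi_\sigma(w)\}$. This gives (R2).

Suppose that $uw$ violates (R1), so $\chi_\sigma(u)\ne\eta=\chi_\tau(w)$. Let $C$ be the component of $G-W_i$ that contains $w$. The second case of the definition applies to $w$, so $\chi_\sigma(w)=\eta$. Hence $u\notin C$ and $w\in\partial C$. Since $w\notin W_{i+1}$, we have $C\in\mathcal L$. As $C$ meets $P$ but misses $u\in P$, we get $C\subsetneq P$. Then the first case applies to $w$, a contradiction.

Next, let $D$ be a conflict of $\tau$, witnessed by $z$ and $w$. We show that $D\cap U_P$ meets $W_i$. Suppose not. By Claim~\ref{cl:domains}(a), the set $(D\cap U_P)\cup\{z\}$ is connected and contains $w$. It avoids $W_i$, so it lies in one component $C$ of $G-W_i$, and $\chi_\sigma=\eta$ on $C$. Since $\chi_\tau(w)=-\eta$, the set $C$ is a member strictly inside $P$. It meets the child $D$, so $C\subseteq D$. This contradicts $z\in C$.

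The children of $P$ are disjoint, so $\tau$ has at most $|W_i\cap U_\tau|$ conflicts. By Claim~\ref{cl:domains}(c), the frames of level $i$ together have at most $M^i|W_i|\le2k(\lambda/q)^i$ zeros. For $i\ge1$, they have at most $M^i|W_{i-1}|\le\frac2M(\lambda/q)^i$ conflicts. Since $q\ge M\ge6$ and $q^L\ge30k$, the price is at most
\[
2k\sum_{i\ge0}q^{-i}+30k^2q^{-L}+\frac{30k}{M}\sum_{i\ge1}q^{-i}\le3k+k+k.\qedhere
\]
\end{proof}

Conversely, the entries of any labeling are valid deadlines once its requests are met.

\begin{claim}\label{cl:sound}
Let $\ell$ be an $\mathcal L$-labeling of price $\pi$.
\begin{enumerate}
\item[(a)] The sum of $\lambda^{-i}$ over the entries $(v,i)$ is at most $\pi$. The sum of $\lambda^{-i}$ over the requests $(I,i)$ is at most $\pi/(15k)$.
\item[(b)] Let $d\in\mathbb N$ and $f:V\to\mathbb N\cup\{\infty\}$. Suppose that $f(v)\le d+i$ for each entry $(v,i)$, and $f\le d+i$ on $S(I)$ for each request $(I,i)$. If $(u,i)$ is an entry with $f(u)=d+i$, then $f$ is valid at $u$.
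\end{enumerate}
\end{claim}

\begin{proof}
(a) Entries and the first two kinds of requests are paid for directly in the price. Charge a request $(P,i)$ of the third kind, arising from $(\sigma,P,\eta)$, to a zero of $\sigma$ in $R_P$. This zero contributes $\lambda^{-(i-1)}\ge15k\lambda^{-i}$. It determines $P$ and $i$, so it is charged by only one request.

(b) Every zero of a live frame of level $j$, including $j=L$, has $f\le d+j$. Let $u$ be a zero of the live frame $\sigma$ of level $i<L$, and let $u\in R_P$. Domains are unions of regions, so $R_P\subseteq U_\sigma$. Both frames $\tau_\eta=(\sigma,P,\eta)$ exist and are live. Let $w$ be a neighbor of $u$.

If $w\notin P$, then $w\in N(P)$, and the request $(P,i+1)$ gives $f(w)\le d+i+1$.

If $w\in R_P$, then either $w$ is a zero of $\sigma$, or $\ell_\sigma(w)=\eta\ne0$. In the latter case (R1) and (R2) make $w$ a zero of $\tau_\eta$. Again $f(w)\le d+i+1$.

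Otherwise $w\in\partial D$ for a child $D$ of $P$. Suppose that some $z\in N(D)\cap U_\sigma$ has $\ell_\sigma(z)=\eta\ne0$. By (R1), either $w$ is a zero of $\tau_\eta$ or $D$ is a conflict of $\tau_\eta$. Both give $f(w)\le d+i+1$.

If there is no such $z$, then $f\le d+i$ on $N(D)\cap U_\sigma$. For $\sigma=o$ this set is all of $N(D)$. For $\sigma=(\sigma',P',\eta')$, the rest of $N(D)$ lies in $N(P')$ by Claim~\ref{cl:domains}(b). The set $N(P')$ is empty or is covered by the request $(P',i)$. So $f\le d+i=f(u)$ on $N(D)$, and $w$ satisfies the second alternative.
\end{proof}

To find labelings, we encode implications by arcs of infinite capacity, as in \cite{Picard}.

\begin{claim}\label{cl:network}
There is a network $\mathcal N(\mathcal L)$ with $O(M^Lkn)$ arcs whose nodes include $x^0_{\sigma,v}$ and $x^1_{\sigma,v}$ for each frame $\sigma$ and each $v\in U_\sigma$, with the following property. Say that a node set $X$ \emph{encodes} $\ell$ if $x^j_{\sigma,v}\in X$ exactly when $\ell_\sigma(v)\ge j$. Every labeling is encoded by a set whose capacity equals its price. Every set of finite capacity encodes a labeling whose price is at most that capacity.
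\end{claim}

\begin{proof}
Add an infinite arc $x^1_{\sigma,v}\to x^0_{\sigma,v}$, and a reverse arc whose capacity is the price of a zero of $\sigma$. For (R0), add infinite arcs $x^1_{o,u}\to x^0_{o,w}$ for both orientations of each edge $uw$. For each frame $\tau=(\sigma,P,\eta)$ and each child $D$ of $P$, add two nodes $a,a'$ and an arc $a\to a'$ whose capacity is the price of a conflict of $\tau$. Finally, add the following infinite arcs.
\[
\begin{array}{l|c|c}
 &\eta=1&\eta=-1\\ \hline
\text{edge $uw$ with }u\in R_P,\ w\in P & x^1_{\tau,w}\to x^1_{\sigma,u} & x^0_{\sigma,u}\to x^0_{\tau,w}\\
w\in R_P & x^1_{\sigma,w}\to x^0_{\tau,w} & x^1_{\tau,w}\to x^0_{\sigma,w}\\
z\in N(D)\cap U_\sigma & x^1_{\sigma,z}\to a & a'\to x^0_{\sigma,z}\\
w\in\partial D & a'\to x^0_{\tau,w} & x^1_{\tau,w}\to a
\end{array}
\]
The first two rows express (R1) and (R2). The last two rows force both $a\in X$ and $a'\notin X$ exactly when $D$ is a conflict. Otherwise $a$ and $a'$ can be put on the same side at no cost.

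Every child of $P$ meets $U_P$ and contributes at most $2k+1$ arcs. So $\tau$ contributes $O(\sum_{v\in U_\tau}(k+\deg v))$ arcs. The bound on the size follows from Claim~\ref{cl:domains}(c).
\end{proof}

Each search in Step 2 is therefore a minimum cut computation. We force $\ell_o(v)=0$ by tying $x^0_{o,v}$ to the source and $x^1_{o,v}$ to the sink.

\begin{claim}\label{cl:step2}
If $\tpw(G)\le k$, then Step 2 does not reject. Whenever it does not reject, each $f_{[v]}$ is a schedule of cost at most $15k$ that is zero at $v$. Moreover, for any $\mathcal L_M$-labeling $\ell$ of price $\pi$, the function $f_\ell$ is a schedule of cost at most $2\pi$ that is zero wherever $\ell_o$ is.
\end{claim}

\begin{proof}
Suppose that $\tpw(G)\le k$. If $I$ is a vertex or an aligned pocket, then $S(I)$ lies in a core $W_0$ of size at most $2k$. Apply Claim~\ref{cl:complete} with $\chi=1$ outside $W_0$. By induction, every $\mathcal L_r$ contains all aligned pockets, and every vertex passes its test.

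Now suppose only that Step 2 does not reject. A node $[D,r]$ has distance $0$ to $u^*$ for all $u\in S(D)$, and $[v]$ has distance $0$ to $v^*$. Let $f$ be one of the functions $f_J$ or $f_\ell$. Validity at $u$ is trivial if $f(u)=\infty$. Otherwise take a shortest path to $u^*$. Its last arc comes from an entry $(u,i)$ of a node at some distance $d$, and $f(u)=d+i$. The arcs out of that node give the hypotheses of Claim~\ref{cl:sound}(b). Hence $f$ is a schedule.

By Claim~\ref{cl:sound}(a), the schedule of a node that carries a labeling of price $\pi$ has cost at most
\begin{equation}\label{eq:cost}
\pi+\frac{\pi}{15k}\,c,
\end{equation}
where $c$ is any upper bound on the costs of the schedules of the nodes that it requests.

Let $b$ be the maximum of $15k$ and the costs of all $f_{[v]}$. Let $a_r$ be the largest cost of a schedule $f_{[D,r]}$, or $0$ if there is none. These numbers are finite, since every cost is at most $n$. We have $a_0\le2kb$, and \eqref{eq:cost} gives
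\[
a_{r+1}\le5k+\tfrac13\max(a_r,b)\le\tfrac23\max(a_r,b).
\]
Since $(3/2)^M\ge2^{s+1}\ge2k$, it follows that $a_M\le b$. By \eqref{eq:cost} again, each $f_{[v]}$ has cost at most $5k+b/3<b$. The definition of $b$ now forces $b=15k$. A last use of \eqref{eq:cost}, with $c=15k$, bounds the cost of $f_\ell$ by $2\pi$. Each zero $u$ of $\ell_o$ gives an entry $(u,0)$, so $f_\ell(u)=0$.
\end{proof}

For Step 3 we need a standard ball-growing lemma, in the style of Leighton and Rao~\cite{LR}. Call a pseudometric $d$ on $[p]$ \emph{spread} if $d\le1$ and $\sum_bd(a,b)\ge p/4$ for every $a$. Spread pseudometrics form a polytope given by $O(p^3)$ linear inequalities. Put $\delta=1/(8(1+\log p))$, so that $\delta\phi=11k$.

\begin{lemma}\label{lem:balls}
Given a spread pseudometric $d$, one can find in polynomial time sets $A,B\subseteq[p]$ of size $p/8$ with $d(a,b)\ge\delta$ for all $a\in A$ and $b\in B$.
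\end{lemma}

\begin{proof}
Repeat the following while points remain. Choose a remaining point $a$, and let $n_j$ count the remaining points within distance $j\delta$ of it. Take the least $j\ge0$ with $n_{j+1}\le2n_j$. Then $j\le\log p$, so $(j+1)\delta\le1/8$. Make the $n_j$ points a cluster with center $a$, and remove all $n_{j+1}$ points.

The clusters are at distance at least $\delta$ from each other and contain at least $p/2$ points in total. If each has fewer than $p/8$ points, they can be divided into two groups with at least $p/8$ points each. Otherwise, take $A$ inside a cluster with at least $p/8$ points. Since $d$ is spread, at least $p/8$ points are at distance more than $1/8$ from its center. Take $B$ among them.
\end{proof}

We find separators by repeated single-commodity flows, an approach due to Khandekar, Rao and Vazirani~\cite{KRV}; see also \cite{AK}.

\begin{claim}\label{cl:separator}
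The subroutine of Step 3 can be implemented so that it rejects only if $\tpw(G)>k$. It uses $k^{O(1)}$ flow computations, one computation of a schedule $f_\ell$, and $k^{O(1)}n$ further time.
\end{claim}

\begin{proof}
List the vertices in the order in which the depth-first search first visits them. For $j\in[p]$, let the \emph{terminal} $v_j$ be the first vertex at which the running total of the weights reaches $j\mu(V)/p$. Terminals are counted with multiplicity. Add to $\mathcal N(\mathcal L_M)$ a node $t_j$ for each $j$, with infinite arcs $x^1_{o,v_j}\to t_j\to x^0_{o,v_j}$.

Let $\mathcal P$ initially be the polytope of spread pseudometrics on $[p]$. Repeat the following round. If $\mathcal P$ is empty, reject. Otherwise compute its point $d$ of least norm, and take $A,B$ from Lemma~\ref{lem:balls}. For this round, join a source to each $t_a$, $a\in A$, and each $t_b$, $b\in B$, to a sink, by arcs of capacity $16\phi/p$. If there is a cut of capacity less than $\phi$, return $g=f_\ell$ for the labeling $\ell$ that its source side encodes. Otherwise decompose a flow of value $\phi$ into paths. Let $h_{ab}$ be the amount that enters at $t_a$ and leaves at $t_b$, and add to $\mathcal P$ the constraint
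\begin{equation}\label{eq:new}
\sum_{a\in A,\,b\in B}h_{ab}\,d(a,b)\le10k.
\end{equation}

\emph{Number of rounds.} At the current point $d$, the left side of \eqref{eq:new} is at least $\delta\phi=11k$. Since $\sum h_{ab}=\phi$, the next point $d'$ differs from $d$ by at least $k/\phi$ in some coordinate. The point $d$ has least norm in a convex set that contains $d'$, so
\[
\|d'\|^2\ge\|d\|^2+\|d'-d\|^2\ge\|d\|^2+(k/\phi)^2.
\]
Squared norms are at most $p^2$, so there are $k^{O(1)}$ rounds. All finite capacities, and hence all $h_{ab}$, are multiples of $1/(p\lambda^L)$. So $\mathcal P$ always has a description with $k^{O(1)}$ bits.

\emph{Rejection is correct.} Suppose that $\tpw(G)\le k$. Take a centroid $t$ of $T$, where each node is weighted by the number of terminals in its bag. Each component of $G-B_t$ then contains at most $p/2$ terminals. Form one group of indices for each component, and a singleton group for each $j$ with $v_j\in B_t$. Some union $Q$ of groups satisfies $p/4\le|Q|\le p/2$.

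Let $\chi$ be $0$ on $B_t$, $1$ on the components chosen for $Q$, and $-1$ elsewhere. By Claims~\ref{cl:complete} and~\ref{cl:network}, some node set of capacity at most $5k$ contains $t_j$ exactly when $j\in Q$. Here we use that $t_j$ can be put on either side when $v_j\in B_t$. Using $-\chi$, we get such a set for $[p]\setminus Q$ as well.

So each of our flows sends at most $5k$ from $Q$ to its complement, and at most $5k$ in the other direction. Let $d^*(a,b)$ be $1$ if $Q$ contains exactly one of $a,b$, and $0$ otherwise. Then $d^*$ is spread and satisfies every constraint~\eqref{eq:new}. Hence $\mathcal P$ never becomes empty.

\emph{The output is cheap and balanced.} The labeling $\ell$ has price less than $\phi$, so $g$ has cost at most $2\phi$ by Claim~\ref{cl:step2}. The cut contains fewer than $p/16$ of the arcs at the source and the sink. Thus at least $p/16$ terminals have $\ell_o\ge0$, and at least $p/16$ have $\ell_o\le0$. Let $C$ be a component of $G-Z(g)$. It contains no zero of $\ell_o$, so by (R0), $\ell_o$ is constant on $C$. Hence $C$ contains at most $15p/16$ terminals.

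We have $|N(C)|\le|Z(g)|\le2\phi$. At most $2\lambda\phi$ vertices have $g=1$, so $|\partial C|\le2\lambda\phi+k$ by Claim~\ref{cl:schedules}. The edges of $F$ leaving $C$ form a forest on $N(C)\cup\partial C$, so there are fewer than $4\lambda\phi$ of them. The depth-first traversal enters $C$ once along each. Therefore $C$ is a union of at most $4\lambda\phi$ disjoint intervals of our list. An interval of weight $\omega$ contains at least $p\omega/\mu(V)-1$ terminals. Consequently
\[
p\,\frac{\mu(C)}{\mu(V)}\le\frac{15p}{16}+4\lambda\phi\le\frac{31p}{32}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:step4}
Unless the subroutine rejects, Step 4 produces a tree-partition of width at most $2K$. It makes at most $n$ calls, and each runs the subroutine at most $K/(2\phi)$ times.
\end{claim}

\begin{proof}
The first call has cost at most $15k+1$, so it satisfies \eqref{eq:invariant}. Consider any call that satisfies \eqref{eq:invariant}. By Claim~\ref{cl:schedules}, all functions that it constructs are schedules. Define
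\[
\Pi=\sum_{C'}\max\bigl(0,\,c_f(C')-4\phi\bigr),
\]
where $C'$ ranges over the components of $G[C]-Z(f)$. Initially $\Pi\le K$.

We analyze an iteration in two stages. First delete $Z(g)$, but keep the old weights $\lambda^{-f}$. No component's total contribution to $\Pi$ increases. The selected component has weight $\omega>128\phi$ and contributed $\omega-4\phi$. If at least two of its pieces have weight above $4\phi$, then its pieces contribute at most $\omega-8\phi$. Otherwise they contribute at most $\frac{31}{32}\omega-4\phi\le\omega-8\phi$. So $\Pi$ drops by at least $4\phi$. Then raise the weights to $\lambda^{-\min(f,g)}$. This adds at most $c_g(V)\le2\phi$ to each of $\Pi$ and $c_f(C)$.

Thus there are at most $K/(2\phi)$ iterations, and at the end $|C\cap Z(f)|\le c_f(C)\le2K$.

Since $\partial C\subseteq Z(f)$, each remaining component $C'$ is also a component of $G-Z(f)$, and $N(C')$ lies in the new bag. The schedule $f'$ is zero on $\partial C'$, which is non-empty because $G$ is connected. By Claims~\ref{cl:schedules} and~\ref{cl:step2},
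\[
c_{f'}(C')\le\lambda c_f(C')+k\cdot15k\le128\lambda\phi+15k^2=K.
\]
So the recursive call satisfies \eqref{eq:invariant}, and its bag contains $\partial C'$. Every edge leaving $C'$ therefore joins this bag to its parent. By induction we obtain a tree-partition. Its bags are non-empty, so there are at most $n$ calls.
\end{proof}

\subsection{Time/quality trade-offs}

\begin{theorem}\label{thm:tradeoff}
For each integer $q$ with $M\le q\le3k$, the algorithm either correctly rejects or returns a tree-partition of width $O(qk^2\log^3k)$. With $L=\lceil\log_q(30k)\rceil$, it can be implemented to run in time $k^{O(L)}n^2$, and also to run in time $(M^Ln)^{O(1)}$.
\end{theorem}

\begin{proof}
Correctness and the width follow from Claims~\ref{cl:step2}, \ref{cl:separator} and~\ref{cl:step4}.

Step 1 takes time $O(kn^2)$. For each $x$, one scan of the edges gives $\partial D_x$ and $N(D_x)$. For each $h$, one pass over $F$ gives all numbers $|A_h\cap D_x|$. We build $M+1$ networks with $m=O(M^Lkn)$ arcs, each in time $O(mn)$.

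The rest of the algorithm consists of $k^{O(1)}n$ flow computations, $k^{O(1)}n$ single-source distance computations in $H$, and $k^{O(1)}n^2$ further work. The schedules $f$ in Step 4 never exceed $\lceil\log_\lambda n\rceil$, so their weights have $O(\log n)$ bits after scaling.

For the flow computations, multiply all capacities by $p\lambda^L$ to make them integers. We never need a flow of value above $p\lambda^L\phi=k^{O(L)}$. So each computation takes time $k^{O(L)}n$ by the first bound in Section~\ref{sec:prelim}, and time $(M^Ln)^{O(1)}$ by the second.

The graph $H$ has $O(Mn)$ nodes, so distances can be computed in polynomial time. By Claim~\ref{cl:sound}(a), a labeling of price at most $\phi$ has at most $2\phi\lambda^L$ entries and requests. Hence $H$ has $k^{O(L)}n$ arcs. Their lengths lie in $\{0,\dots,L\}$, so Dijkstra's algorithm with one bucket for each distance takes time $k^{O(L)}n$.
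\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $q=M$. The width is $O(k^2\log^4k)$. Since $M^L\le30kM$ and $k\le n$, the second time bound is polynomial.

For (ii), take $q=\max(M,\lceil k^{\varepsilon/2}\rceil)$. The width is $O(k^{2+\varepsilon})$. Since $L\le\log_630+2/\varepsilon+1$, the first time bound is $k^{O(1/\varepsilon)}n^2$.
\end{proof}

\section{Weighted Tree-Partition-Width}\label{sec:weighted}

In \cite{BGJ}, the weight between two bags is bounded by counting pairs of vertices, which more than doubles the exponent. We avoid this loss by representing weights with common neighbors.

\begin{corollary}\label{cor:weighted}
Given an $n$-vertex graph $G$ with vertex and edge weights and an integer $k\ge2$, one can either correctly report that its weighted tree-partition-width exceeds $k$, or find a tree-partition of breadth $O(k^2\log^4k)$, in time $(kn)^{O(1)}$. For fixed $\varepsilon\in(0,1]$, the same holds with breadth $O(k^{2+\varepsilon})$ in time $k^{O(1/\varepsilon)}n^2$.
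\end{corollary}

\begin{proof}
We may assume that all vertex weights are at most $k$ and that $G$ has at most $2kn$ edges, since otherwise the answer is negative. Let $K'$ be the width guaranteed by the chosen algorithm of Theorem~\ref{thm:main} for the parameter $2k$.

To each vertex of weight $\omega$, attach $\omega-1$ pendant vertices by edges of weight $2K'+1$. Then, for each edge of weight $\omega$, including these new edges, add $\min(\omega,2K'+1)$ \emph{markers}, each adjacent to the two ends of the edge. Keep all edges and forget the weights. The resulting graph $G'$ has $k^{O(1)}n$ vertices. Run the algorithm on $(G',2k)$.

Suppose that $G$ has a tree-partition of breadth at most $k$, and root it. Put each pendant vertex in the bag of its neighbor in $G$. Put the markers of an edge between a bag and its parent in the child bag. Put each marker of an edge inside a bag in a new leaf bag attached to that bag. This shows $\tpw(G')\le2k$, so a rejection is correct.

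Now consider a tree-partition of $G'$ of width at most $K'$. If a weighted edge joins two different bags, then all its markers lie in these two bags, because a tree has no triangle. So the weighted edges between any two bags have at most $2K'$ markers in total. In particular, none of them has weight above $2K'$, and their total weight is at most $2K'$. It also follows that each pendant vertex shares a bag with its neighbor in $G$, so the original vertices of any bag have total weight at most $K'$. Restricting the bags to $V(G)$ gives breadth at most $2K'$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Tree-partitions of near-quadratic width can be found in polynomial time, with or without weights. The extra factor $k$ comes from the growth rate $\lambda$, and ultimately from Claim~\ref{cl:core}. Deleting a bag can leave about $k$ components that are not subtrees of the search tree. This happens for a fan on $k^2$ vertices whose search tree is a path. Our cost adds up the growth in all these components, although they have already been separated from each other. Two questions remain.
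\begin{itemize}
\item Can width $k\log^{O(1)}k$, or even $O(k^{2-\varepsilon})$, be reached in polynomial time? We have neither an algorithm nor a hardness result in this range.
\item Can the guarantees of Theorem~\ref{thm:main} be obtained in time $k^{O(1)}n\log^{O(1)}n$?
\end{itemize}

\end{document}
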